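\documentclass[12pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\BPD}{BPD}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\code}{code}
\DeclareMathOperator{\perm}{perm}
\DeclareMathOperator{\words}{words}
\DeclareMathOperator{\str}{str}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bw}[2]{\left(\begin{smallmatrix}#1\\#2\end{smallmatrix}\right)}

\title{A short proof that Knuth moves connect plactic biwords}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
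Huang and Pylyavskyy showed that their generalized Knuth moves connect all plactic biwords that insert to a given bumpless pipe dream. We give a short proof of this theorem. It is an induction on length that looks only at the first and last biletters of a biword and at one entry of the Lehmer code. It needs no analysis of bumping paths, and it does not use Knuth's classical theorem.
\end{abstract}

\maketitle

\section{Introduction}

Schensted's insertion \cite{Sch} turns a word in the positive integers into a semistandard Young tableau. Knuth \cite{Knu} proved that the fibers of this map are the classes of the congruence generated by
\[bac\sim bca\quad(a<b\le c),\qquad acb\sim cab\quad(a\le b<c).\]
The quotient is the plactic monoid of Lascoux and Sch\"utzenberger \cite{LS}.

In \cite{HP22}, Huang and Pylyavskyy extended Schensted's column and row insertions to the bumpless pipe dreams of Lam, Lee, and Shimozono \cite{LLS}, which play the role of tableaux for Schubert polynomials. In \cite{HP23} they found the corresponding extension of Knuth's theorem, which Huang and Nguyen \cite{HN} later used in their work on growth diagrams. The purpose of this paper is to simplify its proof.

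\begin{defn}[\cite{HP23}]
A \textbf{biletter} $\binom{a}{k}$ consists of integers $1\le a\le k$. We call $a$ its \textbf{letter} and $k$ its \textbf{label}. A word in biletters is a \textbf{plactic biword} if its labels weakly decrease from left to right, and a \textbf{$k$-biword} if they all equal $k$.
\end{defn}

Let $\BPD(\pi)$ be the set of bumpless pipe dreams of $\pi\in S_\infty$. For a biletter $u$, write $u\rightarrow D$ and $D\leftarrow u$ for the left and right insertions of \cite[Section 3]{HP22}. Starting from the bumpless pipe dream of the identity, we may left insert the biletters of a biword $Q$ from last to first, or right insert them from first to last. Call the results $\varphi_L(Q)$ and $\varphi_R(Q)$. For plactic $Q$ they coincide (Proposition~\ref{prop:assoc}). We denote the common value by $\varphi(Q)$ and its permutation by $\perm(Q)$.

\begin{defn}[\cite{HP23}]
Two plactic biwords differ by a \textbf{generalized Knuth move} if they agree except in a factor of consecutive biletters, where they have one of these forms:
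\begin{enumerate}[(1)]
\item $\bw{b&a&c}{k&k&k}\sim\bw{b&c&a}{k&k&k}$ with $a<b\le c$;
\item $\bw{a&c&b}{k&k&k}\sim\bw{c&a&b}{k&k&k}$ with $a\le b<c$;
\item $\bw{a&b}{k&k}\sim\bw{a&b}{k+1&k}$ with $a\le b$;
\item $\bw{b&a}{k+1&k+1}\sim\bw{b&a}{k+1&k}$ with $a<b$.
\end{enumerate}
We write $\sim$ for the resulting equivalence relation on plactic biwords.
\end{defn}

\begin{thm}[{\cite[Theorem 1.4]{HP23}}]\label{thm:main}
Let $D\in\BPD(\pi)$, and let $\words(D)$ be the set of plactic biwords $Q$ with $\varphi(Q)=D$. Any two elements of $\words(D)$ are joined, within $\words(D)$, by generalized Knuth moves.
\end{thm}

The only earlier proof we know is that of \cite{HP23}.\footnote{We refer throughout to the arXiv versions of \cite{HP22,HP23}. We have not consulted the journal article \cite{HP25}.} It follows a normal form, the maxword, through one right insertion. This takes four cases and eleven lemmas, most of which describe how rows, columns and strips of tableaux pass from one label to the next.

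We instead take a shortest equivalence class that contains no normal form, and let $q$ be the least first label in the class. A truncation lemma (Lemma~\ref{lem:trunc}) lets us apply the induction hypothesis to any proper factor of a biword. It then turns out that inserting a first biletter of label $q$ never changes position $q$ of the permutation, whereas inserting a last biletter of smaller label always does. These two facts leave one explicit family of permutations, which is excluded in a few lines.

Several ingredients are borrowed. Our normal form is the minword of \cite{HP23}. That paper is also the source of the idea of tracking codes, of the Bruhat cover $t_{\alpha,d+1}$ in Step~3 below, and of the statements of Propositions~\ref{prop:assoc} and~\ref{prop:sound} and Lemma~\ref{lem:unique}. We prove everything we need from it. Rewriting proper factors by induction is familiar from proofs of Matsumoto's theorem on reduced words \cite{Mat}, and the strings in Section~\ref{sec:proof} are the usual indexing of Schubert classes on two-step flag varieties, as in \cite{BKT}.

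Section~\ref{sec:prop} lists the facts about insertion that we quote from \cite[Section 3]{HP22}, which is also the background assumed in \cite{HP23}, and draws some consequences. Section~\ref{sec:proof} proves Theorem~\ref{thm:main}.

\section{Basic properties of plactic biwords}\label{sec:prop}

We write $\sigma\lessdot_k\sigma'$ if $\sigma'=\sigma t_{\alpha\beta}$ with $\alpha\le k<\beta$ and $\ell(\sigma')=\ell(\sigma)+1$. The length condition says that $\sigma(\alpha)<\sigma(\beta)$ and that no position between $\alpha$ and $\beta$ holds a value between these two. Let $\Des(\sigma)$ be the descent set, and let
\[\code(\sigma)(i)=\#\{j>i:\sigma(j)<\sigma(i)\}.\]
The code determines $\sigma$, has sum $\ell(\sigma)$, and vanishes after the last descent. Let $\varepsilon_i$ be the $i$th unit vector. The weight of a bumpless pipe dream is the monomial with one factor $x_i$ for each blank tile in row $i$.

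We use the insertion algorithms only through the following facts.
\begin{itemize}
\item[(I1)] For fixed $\sigma$ and $k$, each of the maps $(E,a)\mapsto\binom ak\rightarrow E$ and $(E,a)\mapsto E\leftarrow\binom ak$ is a bijection
\[\BPD(\sigma)\times[1,k]\longrightarrow\bigsqcup_{\sigma\lessdot_k\sigma'}\BPD(\sigma')\]
that multiplies the weight by $x_a$. This is the bijective form of Monk's rule \cite[Propositions 3.1 and 3.2]{HP22}.
\item[(I2)] If $E\in\BPD(\sigma)$, $l\le k$ and $\Des(\sigma)\subseteq[l,k]$, then
\[\textstyle\left(\binom ak\rightarrow E\right)\leftarrow\binom bl=\binom ak\rightarrow\left(E\leftarrow\binom bl\right)\]
\cite[Theorem 3.3]{HP22}.
\item[(I3)] Let $E\in\BPD(\sigma)$ and $E\leftarrow\binom ak\in\BPD(\sigma')$. If $a\le l$ and $\sigma\lessdot_l\sigma'$, then $E\leftarrow\binom al=E\leftarrow\binom ak$. Indeed, the inverse algorithm in \cite[Section 3.2]{HP22} uses $k$ only as the label of its output.
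\item[(I4)] On $k$-biwords, insertion is Schensted's \cite[Remark 3.1]{HP22}. Here semistandard tableaux of shape $\lambda$ with entries at most $k$ are identified, preserving weights, with the bumpless pipe dreams of the permutation with code $(\lambda_k,\dots,\lambda_1,0,\dots)$.
\end{itemize}
We need (I4) only for words of length at most three and for weakly increasing words.

\begin{lemma}\label{lem:cover}
Let $\sigma\lessdot_k\sigma'=\sigma t_{\alpha\beta}$, where $\alpha<\beta$.
\begin{enumerate}[(a)]
\item $\Des(\sigma')\subseteq\Des(\sigma)\cup\{k\}$.
\item The codes of $\sigma$ and $\sigma'$ agree outside $\{\alpha,\beta\}$.
\item If $\Des(\sigma)\subseteq[1,k]$, then $\code(\sigma')=\code(\sigma)+\varepsilon_\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
An entry in a position between $\alpha$ and $\beta$ compares in the same way with $\sigma(\alpha)$ and with $\sigma(\beta)$. This gives (b). A new descent can occur only at $\alpha$ or $\beta-1$, and by the same remark only if $\beta=\alpha+1$. In that case it is at $k$, which gives (a). In (c), both codes vanish at $\beta$ by (a), and their sums differ by one.
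\end{proof}

\begin{prop}\label{prop:assoc}
If $Q$ is plactic, then $\varphi_L(Q)=\varphi_R(Q)$, and every descent of $\perm(Q)$ is a label of $Q$.
\end{prop}
\begin{proof}
The claim about descents follows from Lemma~\ref{lem:cover}(a). For $Q=\binom ak$, both insertions give the only element of $\BPD(s_k)$ of weight $x_a$. For $Q=uMv$ with $u,v$ biletters, induction and (I2) give
\[\varphi_L(Q)=u\rightarrow(\varphi(M)\leftarrow v)=(u\rightarrow\varphi(M))\leftarrow v=\varphi_R(Q).\qedhere\]
\end{proof}

\begin{prop}\label{prop:sound}
Generalized Knuth moves preserve $\varphi$.
\end{prop}
\begin{proof}
By Proposition~\ref{prop:assoc}, we get $\varphi(ANB)$ from $\varphi(N)$ by right inserting $B$ and then left inserting $A$. So we may assume that the move involves the whole biword. Moves (1) and (2) are then covered by (I4).

A biword with labels $(k+1,k)$ has as its permutation one of the two $\lessdot_k$-covers of $s_{k+1}$. These are $\gamma=s_{k+1}t_{k,k+2}$, with code $\varepsilon_k+\varepsilon_{k+1}$, and $\eta=s_{k+1}t_{k,k+1}$, with code $2\varepsilon_k$. By (I4), the elements of $\BPD(\gamma)$ are the columns $\varphi\bw{b&a}{k+1&k+1}$ with $a<b$. By (I3), such a column equals $\varphi\bw{b&a}{k+1&k}$. This settles (4).

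By (I1), $\varphi$ is injective on biwords with labels $(k+1,k)$, and we have just exhausted $\BPD(\gamma)$. So for $a\le b$, the element $\varphi\bw{a&b}{k+1&k}$ lies in $\BPD(\eta)$. It is therefore the one-row tableau of weight $x_ax_b$, which is $\varphi\bw{a&b}{k&k}$. This settles (3).
\end{proof}

\begin{lemma}\label{lem:exist}
If $E\in\BPD(\sigma)$ and $\Des(\sigma)\subseteq[p,q]$, then some biword in $\words(E)$ has all its labels in $[p,q]$.
\end{lemma}
\begin{proof}
For $\sigma=\id$ take the empty biword. Otherwise let $d$ be the first descent. Since $\sigma([1,d])\ne[1,d]$, this set contains $m+1$ but not $m$ for some $m\ge1$. Exchanging these two values gives $\mu\lessdot_d\sigma$ with $\Des(\mu)\subseteq\Des(\sigma)\subseteq[d,q]$. By (I1), $E=E'\leftarrow\binom ad$ for some $a$ and some $E'\in\BPD(\mu)$. By induction on length, $E'$ has a biword with labels in $[d,q]$. Append $\binom ad$ to it.
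\end{proof}

A sequence of moves on a factor need not be legal in the surrounding biword, because the labels must remain weakly decreasing. The next lemma removes this difficulty. The \textbf{truncation} $N_{[p,q]}$ is obtained from $N$ by changing all labels below $p$ to $p$ and all labels above $q$ to $q$.

\begin{lemma}\label{lem:trunc}
Let $N\sim N'$.
\begin{enumerate}[(a)]
\item If the labels of $N$ lie in $[p,q]$, then $N$ is joined to $N'_{[p,q]}$ by moves through plactic biwords with labels in $[p,q]$.
\item If $ANB$ and $AN'B$ are both plactic, then $ANB\sim AN'B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Truncate every biword along a sequence of moves from $N$ to $N'$. Moves only permute the letters, so all letters are at most $q$, and the truncations are plactic biwords. Moves (1) and (2) remain moves. Moves (3) and (4) remain moves if $p\le k<q$, and become equalities otherwise. This proves (a). For (b), apply (a) to the smallest interval containing the labels of $N$ and $N'$.
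\end{proof}

Let $Q$ be plactic with labels $k_1\ge\dots\ge k_\ell$, and compute $\varphi(Q)$ by left insertion. The $i$th biletter multiplies the permutation by some $t_{\alpha_i\beta_i}$ with $\alpha_i\le k_i<\beta_i$. Lemma~\ref{lem:cover}(c) applies at each step, so
\begin{equation}\label{eq:code}
\code(\perm(Q))=\varepsilon_{\alpha_1}+\dots+\varepsilon_{\alpha_\ell}.
\end{equation}

\begin{defn}
We call $Q$ a \textbf{minword} if $\alpha_i=k_i$ for all $i$.
\end{defn}

By \eqref{eq:code}, a minword $Q$ has exactly $\code(\perm(Q))(k)$ labels equal to $k$. In particular, none of its labels exceeds the last descent of $\perm(Q)$.

\begin{lemma}\label{lem:unique}
The set $\words(D)$ contains at most one minword.
\end{lemma}
\begin{proof}
The permutation of $D$ determines the labels of the minword. By \eqref{eq:code}, the labels determine the permutation of every suffix. Then (I1) recovers the biletters from $D$ one at a time, starting from the left.
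\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We first set up notation for permutations $\sigma$ with $\Des(\sigma)\subseteq\{q-1,q\}$, where $q\ge2$ is fixed. Let $\str(\sigma)$ be the string whose $m$th symbol is $0$, $1$ or $2$ according as $\sigma^{-1}(m)$ is less than, equal to or greater than $q$. This is a bijection onto the infinite strings with $q-1$ zeros and a single $1$; we may omit trailing $2$'s. The length $\ell(\sigma)$ is the number of inversions of the string, $\sigma(q)$ is the place of the $1$, and $\code(\sigma)(q)$ is the number of $2$'s to its left.

\begin{lemma}\label{lem:strings}
The Bruhat covers between permutations with descents in $\{q-1,q\}$ are given by the following replacements of a factor of the string:
\[02\to20,\qquad 0\,2^j\,1\to1\,2^j\,0,\qquad 1\,0^j\,2\to2\,0^j\,1\qquad(j\ge0).\]
They change $\code(\sigma)(q)$ by $0$, $-j$ and $1$, respectively. Only the first preserves $\sigma(q)$, and it is a cover for both $\lessdot_{q-1}$ and $\lessdot_q$.
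\end{lemma}
\begin{proof}
Both permutations in such a cover increase on $[1,q-1]$ and on $[q+1,\infty)$. Hence the cover exchanges two different symbols $s<t$, with $s$ initially on the left. This adds exactly one inversion if and only if no symbol between them lies in $[s,t]$, which gives the list. Conversely, each listed replacement keeps equal symbols in order, so it comes from a transposition. The remaining claims can be read off the list.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:sound} and Lemma~\ref{lem:unique}, it suffices to show that every equivalence class contains a minword. Suppose not, and choose a class without a minword whose biwords have the least possible length $\ell$. Then $\ell\ge1$, and the theorem holds for shorter biwords. So Lemma~\ref{lem:trunc}(b) gives the following rule.
\begin{itemize}
\item[$(*)$] If we replace a proper factor of a biword in the class by another factor with the same image under $\varphi$, and the result is plactic, then the result is in the class.
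\end{itemize}
Let $\pi$ be the permutation of the class. Let $q$ be the least first label of its members, and let $\cC$ be the set of members with first label $q$. Put $c(\sigma)=\code(\sigma)(q)$. Below, $u$ and $v$ denote biletters.

\medskip
\textbf{Step 1 (the first biletter).} \emph{If $uN\in\cC$, then $\perm(N)(q)=\pi(q)$, and $uN$ has more than $c(\pi)$ labels equal to $q$.}

We have $\pi=\perm(N)\,t_{\alpha\beta}$ with $\alpha\le q<\beta$. Let $N'$ be the minword equivalent to $N$. Its labels are at most $q$, so $uN'$ is in the class by $(*)$. If $\alpha=q$, then $uN'$ is a minword. Hence $\alpha<q$, and in particular $q\ge2$. This proves the first claim, and the second follows from \eqref{eq:code}.

\medskip
\textbf{Step 2 (the last biletter).} \emph{If $uMv\in\cC$ and $v$ has label $l<q$, then $c(\perm(uM))>c(\pi)$ and $\perm(M)(q)\ne\pi(q)$.}

Let $\tau=\perm(uM)$, and let $P$ be the minword equivalent to $uM$. By Lemma~\ref{lem:trunc}(a), the biword $P_{[l,q]}\,v$ is in the class. It has no label above $q$, so it lies in $\cC$. It has exactly $c(\tau)$ labels equal to $q$, so $c(\tau)>c(\pi)$ by Step~1.

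Write $\tau=\perm(M)\,t$ and $\pi=\tau t'$, where $t$ and $t'$ are transpositions. They are distinct, since both increase the length. As $c(\tau)\neq c(\pi)$, Lemma~\ref{lem:cover}(b) shows that $t'$ moves $q$. Hence so does $tt'$.

\medskip
\textbf{Step 3 (two descents).} \emph{If $uN\in\cC$ and $\rho=\perm(N)$, then $\Des(\rho)\subseteq\{q-1,q\}$ and $\str(\rho)$ has no factor $20$.}

There is no cover $\mu\lessdot_l\rho$ with
\begin{equation}\label{eq:forbid}
l<q,\qquad \Des(\mu)\subseteq[l,q],\qquad \mu(q)=\rho(q).
\end{equation}
Indeed, given one, (I1) and Lemma~\ref{lem:exist} yield $\varphi(N)=\varphi(Mv)$, where $v$ has label $l$, the labels of $M$ lie in $[l,q]$, and $\perm(M)=\mu$. Then $uMv\in\cC$ by $(*)$, and Steps~1 and~2 give $\rho(q)=\pi(q)\ne\mu(q)$.

We know that $\Des(\rho)\subseteq[1,q]$. Suppose that the first descent $d$ of $\rho$ is at most $q-2$. Take the least $\alpha$ with $\rho(\alpha)>\rho(d+1)$, and put $\mu=\rho t_{\alpha,d+1}$. Since $\rho$ increases on $[1,d]$, so does $\mu$, and $\mu\lessdot_d\rho$. Also $\mu$ agrees with $\rho$ from position $q$ onward. So \eqref{eq:forbid} holds with $l=d$, which is impossible. Thus $\Des(\rho)\subseteq\{q-1,q\}$. Finally, by Lemma~\ref{lem:strings}, reversing a factor $20$ of $\str(\rho)$ would give \eqref{eq:forbid} with $l=q-1$.

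\medskip
\textbf{Step 4 (two labels).} \emph{Some biword in $\cC$ has last label $q-1$.}

By Step~3, Lemma~\ref{lem:exist} and $(*)$, some biword in $\cC$ has all its labels in $\{q-1,q\}$. Suppose they all equal $q$. The letters are not weakly increasing, since otherwise $c(\pi)=\ell$ by (I4), contrary to Step~1. Consider the last pair of adjacent letters $x>y$. If another letter $z$ follows, then $y\le z$. We have $xyz\sim xzy$ by move (1) if $x\le z$, and $xyz\sim yxz$ by move (2) if $x>z$. Either way, the last decreasing pair moves one place to the right. When it reaches the end, move (4) lowers the last label.

\medskip
\textbf{Step 5 (the contradiction).} Take $uMv\in\cC$ with last label $q-1$, and put $\rho=\perm(Mv)$ and $\tau=\perm(uM)$. Lemma~\ref{lem:strings} applies to the covers $\rho\lessdot\pi$ and $\tau\lessdot\pi$. By Step~1, the first is a replacement $02\to20$. By Step~3, and since two factors $20$ cannot overlap, it creates the only factor $20$ of $\str(\pi)$. By Step~2, the second is a replacement $0\,2^j\,1\to1\,2^j\,0$ with $j\ge1$. Hence $\str(\rho)$ has the factor $1\,2^{j-1}\,0\,2$. Since it has no factor $20$, we get $j=1$ and, for some $m\ge0$,
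\begin{gather*}
\str(\rho)=0^{q-2}\,2^m\,102,\qquad \str(\tau)=0^{q-2}\,2^m\,021,\\
\str(\pi)=0^{q-2}\,2^m\,120.
\end{gather*}

\textbf{Case 1 ($m=0$).} Here $\ell=2$, so our biword is $\bw{a&b}{q&q-1}$. If $a\le b$, move (3) lowers the first label, contrary to the choice of $q$. If $a>b$, move (4) gives a $q$-biword. This contradicts Proposition~\ref{prop:assoc}, since $q-1$ is a descent of $\pi$.

\smallskip
\textbf{Case 2 ($m>0$).} Define $\mu$ by $\str(\mu)=0^{q-2}\,2^{m-1}\,0221$, so that $\mu\lessdot_q\tau$. By (I1) and Lemma~\ref{lem:exist}, we have $\varphi(uM)=\varphi(u'M')$, where $u'$ is a biletter of label $q$, the labels of $M'$ lie in $\{q-1,q\}$, and $\perm(M')=\mu$. Then $u'M'v\in\cC$ by $(*)$. By Step~1 and Lemma~\ref{lem:strings}, $\perm(M'v)$ is obtained by reversing a factor $20$ of $\str(\pi)$. There is only one such factor, so $\perm(M'v)=\rho$, and thus $\rho$ covers $\mu$. But a cover changes two symbols, while $\str(\rho)=0^{q-2}\,2^{m-1}\,2102$ differs from $\str(\mu)$ in four places. This contradiction completes the proof.
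\end{proof}

By Lemma~\ref{lem:trunc}(a), two biwords in $\words(D)$ with labels in $[p,q]$ can be joined without using labels outside $[p,q]$. In view of (I4), the case $p=q$ is Knuth's theorem.

\begin{ex}
Here is the rewriting of Case~2 for $q=2$ and $m=1$. The biword $uMv=\bw{1&2&1&1}{2&2&1&1}$ has $\pi=4213$, $\rho=3214$ and $\tau=2413$. The cover $\mu=1423\lessdot_2\tau$ gives $u'M'=\bw{2&1&1}{2&2&2}$. Now $\perm(M'v)=4123$ differs from $\pi$ in position $2$. So, as in Step~1, replacing $M'v$ by its minword gives the minword of the class. The moves are
\[\bw{1&2&1&1}{2&2&1&1}\overset{(4)}{\sim}\bw{1&2&1&1}{2&2&2&1}\overset{(2)}{\sim}\bw{2&1&1&1}{2&2&2&1}\overset{(3)}{\sim}\bw{2&1&1&1}{2&2&1&1}\overset{(3)}{\sim}\bw{2&1&1&1}{2&1&1&1}.\]
\end{ex}

\end{document}
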